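# Minimal shear viscosity of the Quark-Gluon Plasma at a given second virial coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how small the shear viscosity $\eta$ of a relativistic gas can be once its second virial coefficient is known. For every unitary repulsive two-body $S$-matrix, the exact viscosity of the linearized Boltzmann equation is at least that of a gas with an isotropic cross section fixed by the equation of state. We construct $S$-matrices that attain this minimum. For massless partons the bound becomes an explicit expression in the pressure and its temperature derivatives. A scale-invariant interaction gives $\eta/s\ge2.07$, and the constant is optimal. Any temperature-independent repulsive interaction gives $\eta/s\ge0.32/[1-s(2T)/s_0(2T)]$, where $s_0$ is the ideal-gas entropy density. We also obtain bounds for medium-dependent interactions. They show that the earlier virial estimate $\eta/s\approx0.097$ at $T_{\rm c}$ and its equation of state cannot both follow from one repulsive two-body $S$-matrix.

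## 1 Introduction

Lattice QCD finds that the pressure and entropy density of the quark-gluon plasma (QGP) stay below the Stefan-Boltzmann (SB) limit well above the crossover temperature $T_{\rm c}$ [1]. Heavy-ion data indicate a specific viscosity $\eta/s$ of order $0.1$ near $T_{\rm c}$ [2], close to the Kovtun-Son-Starinets (KSS) value $1/(4\pi)$ [3]. Both effects come from parton interactions, so a model should describe them with the same interaction.

Mattiello and Cassing pursued this idea in a virial expansion [4,5]. They fitted the second virial coefficient of a repulsive screened potential to the lattice equation of state (EoS). They then extracted a coupling from the potential and inserted it into a model cross section. A mean-free-path formula gave $\eta/s\approx0.097$ at $T_{\rm c}$. Neither the extraction nor the mean-free-path formula comes with an error estimate.

Transport calculations have since become much more precise. The weak-coupling viscosity is known almost to next-to-leading order [6]. For screened cross sections there are Chapman-Enskog results [7,8] and Green-Kubo checks for all $2\leftrightarrow2$ parton processes [9]. For isotropic cross sections inversely proportional to the squared collision energy, the viscosity is known exactly [10,11]. Closest to our subject are calculations of thermodynamics and viscosity from the same amplitudes, for the delta-shell gas [12], for hadrons [13] and for the QGP [14]. Each of these treats a chosen interaction. General lower limits have been proposed from the uncertainty principle [15], holography [3] and hydrodynamic fluctuations [16]. To our knowledge, no inequality between the viscosity and the second virial coefficient has been given.

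In this work we derive the optimal inequality of this kind. It requires no potential, no effective coupling and no truncation of the Chapman-Enskog solution. Section 2 expresses the collision term through the $S$-matrix. Section 3 establishes the minimal viscosity and shows that it is attained. Section 4 gives explicit bounds and applies them to the QGP.

## 2 Kinetic theory

We consider particles of common mass $m\ge0$ with $g$ internal states, such as spin, colour and flavour. They may undergo arbitrary $2\leftrightarrow2$ processes that obey detailed balance. In the fugacity expansion, the leading viscosity is that of the Boltzmann equation with classical statistics and quantum cross sections. The leading interaction term of the pressure is quadratic in the fugacity. Our inequalities relate these two coefficients. Setting the fugacity to one, as we do throughout, defines the virial model of the plasma. Its ideal density and pressure are $\rho$ and $P_0=\rho T$.

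The exact viscosity of the linearized Boltzmann equation is given by the variational principle [17]

$$
\eta=\frac1{10T}\,\sup_\phi\frac{(\phi,X)^2}{\mathcal C[\phi]},\qquad X_{ij}=\frac{p_{\langle i}p_{j\rangle}}{E_p}. \tag{1}
$$

Angular brackets on indices denote the symmetric traceless part. The scalar product is

$$
(\phi,X)=\sum_{a=1}^g\int\frac{d^3p}{(2\pi)^3}\,e^{-E_p/T}\,\phi^a_{ij}X_{ij}.
$$

The form $\mathcal C[\phi]$ is one half of the collision rate per volume, weighted with $|\phi_1+\phi_2-\phi_3-\phi_4|^2$. Replacing it by $(\phi,\phi)/\tau$ gives, for $m=0$, the estimate $\eta=\frac45\rho T\tau$ on which Ref. [4] is based. We make no such replacement. For lower bounds it suffices to use locally bounded $\phi$ that do not depend on the label $a$.

We describe a pair by its total momentum $\mathbf Q$, its invariant mass $M$, and the direction $\mathbf n$ of the relative momentum in its rest frame. We write

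$$
E=\sqrt{M^2+\mathbf Q^2},\qquad k=\sqrt{M^2/4-m^2}.
$$

At fixed $M$ the pair states are the properly symmetrized wave functions of $\mathbf n$ and two labels. On this space the $S$-matrix $S(M)$ is unitary, rotation invariant and independent of $\mathbf Q$.

Let $A=S-1$. The cross section, averaged over initial labels and including the symmetry factor for the final state, is

$$
d\sigma=\frac{8\pi^2}{g^2k^2}\sum_{\rm labels}|A(\mathbf n',\mathbf n)|^2\,d\mathbf n' ,
\qquad\text{so that}\qquad \|A\|^2=\frac{g^2k^2\sigma}{2\pi}. \tag{2}
$$

Here $\|\cdot\|$ is the Hilbert-Schmidt norm. With the Møller velocity $v_{12}$ one has

$$
d^3p_1\,d^3p_2\,v_{12}=k^2\,\frac ME\,dM\,d^3Q\,d\mathbf n .
$$

The collision rate per volume, $R=\frac12\rho^2\langle\sigma v_{12}\rangle$, therefore becomes

$$
R=\int d\mu\,\|A\|^2,\qquad d\mu=\frac{dM}{2\pi}\,\frac{d^3Q}{(2\pi)^3}\,\frac ME\,e^{-E/T}. \tag{3}
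$$

At fixed $M$ and $\mathbf Q$, put $\Phi(\mathbf n)=\phi(\mathbf p_1)+\phi(\mathbf p_2)$. This function is even in $\mathbf n$, so it acts by multiplication on the pair states. The kernel of $[S,\Phi]$ is $A(\mathbf n',\mathbf n)[\Phi(\mathbf n)-\Phi(\mathbf n')]$. Hence

$$
\mathcal C[\phi]=\frac12\int d\mu\,\big\|[S,\Phi]\big\|^2, \tag{4}
$$

with a sum over tensor indices understood.

We will compare with isotropic scattering. Let $\langle\cdot\rangle_{\mathbf n}$ be the average over the sphere, and define

$$
{\rm Var}\,\Phi=\big\langle|\Phi-\langle\Phi\rangle_{\mathbf n}|^2\big\rangle_{\mathbf n}.
$$

In an isotropic collision $\mathbf n$ and $\mathbf n'$ are independent and uniform, which gives

$$
\mathcal C_{\rm iso}[\phi]=\int d\mu\,\|A\|^2\,{\rm Var}\,\Phi . \tag{5}
$$

## 3 The virial expansion and unitarity

We write $S=e^{2i\Delta}$, where $\Delta(M)$ is self-adjoint, rotation invariant and of trace class. Its eigenvalues $\delta_\alpha$ are the eigenphases. Without bound states, the interaction term of the second-order pressure is given by the formula of Beth and Uhlenbeck in the relativistic form of Dashen, Ma and Bernstein [18]:

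$$
\Delta P=\frac T\pi\int\frac{d^3Q}{(2\pi)^3}\int dM\,e^{-E/T}\,\partial_M{\rm Tr}\,\Delta
=2\int d\mu\,{\rm Tr}\,\Delta . \tag{6}
$$

The second form follows by partial integration with $\Delta=0$ at threshold. We use it as the definition when the phases are not smooth. The measure in (6) is the same as in the collision rate (3).

We call the interaction *repulsive* if $\Delta\le0$, as is the case for a non-negative potential. We define

$$
D(M)={\rm Tr}\,|\Delta(M)|
$$

and assume that $D$ is polynomially bounded. For a repulsive interaction, integration over $\mathbf Q$ gives

$$
|\Delta P|=2\int d\mu\,D=\frac{T}{2\pi^3}\int dM\,M^2K_1(M/T)\,D(M). \tag{7}
$$

This Bessel transform is injective. Knowing the second virial coefficient as a function of $T$ is thus equivalent to knowing $D(M)$.

To relate $D$ to collisions we need the elementary inequality

$$
\sin^2\delta\le\kappa|\delta|,\qquad \kappa=\max_{\delta>0}\frac{\sin^2\delta}{\delta}=0.72461\ldots \tag{8}
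$$

Equality holds at $\delta=0$ and at $|\delta|=\delta_*=1.16556\ldots$, where $\tan\delta_*=2\delta_*$. Chau used the same inequality for quantum speed limits of Margolus-Levitin type [19].

Since $\|A\|^2=4\sum_\alpha\sin^2\delta_\alpha\le4\kappa D$, Eqs. (3) and (7) give

$$
R\le2\kappa\,|\Delta P| . \tag{9}
$$

The mean collision frequency $2R/\rho$ is therefore at most $4\kappa T\,|\Delta P|/P_0$.

The viscosity needs a finer estimate. Let $F$ be bounded and self-adjoint. In an orthonormal eigenbasis of $\Delta$,

$$
\begin{aligned}
\|[S,F]\|^2&=\sum_{\alpha\beta}4\sin^2(\delta_\alpha-\delta_\beta)\,|F_{\alpha\beta}|^2\\
&\le4\kappa\sum_{\alpha\beta}\big(|\delta_\alpha|+|\delta_\beta|\big)|F_{\alpha\beta}|^2
=8\kappa\,{\rm Tr}\big(|\Delta|F^2\big).
\end{aligned} \tag{10}
$$

We choose $F=\Phi_{ij}-\langle\Phi_{ij}\rangle_{\mathbf n}$, which has the same commutator with $S$ as $\Phi_{ij}$. Because $|\Delta|$ commutes with rotations, $F^2$ may be replaced in the last trace by its average over rotations. That average is the number $\langle F^2\rangle_{\mathbf n}$. Summing over $i,j$ and using (4), we find

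$$
\mathcal C[\phi]\le4\kappa\int d\mu\,D(M)\,{\rm Var}\,\Phi . \tag{11}
$$

By (5) and (2), the right-hand side is the collision form of a gas with the isotropic, label-independent cross section

$$
\sigma_*(M)=\frac{8\pi\kappa\,D(M)}{g^2k^2}. \tag{12}
$$

Let $\eta_*[D]$ be the exact viscosity of this gas. Inserting (11) into (1) proves our main result.

> *For any mass, spin and coupling between channels, every two-body $S$-matrix with phase sum $D(M)$ satisfies*
> $$\eta\ge\eta_*[D]. \tag{13}$$
> *For repulsive interactions, the right-hand side depends only on the second virial coefficient.*

We now show that (13) cannot be improved. Take spinless bosons with even $g$, and let $D(M)\le\delta_*\,g(g-2)/2$. The unordered pairs of distinct labels can be divided into $g-1$ perfect matchings, as in a round-robin tournament. A matching $\{(a_r,b_r)\}$, $r=1,\dots,g/2$, provides the orthonormal states

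$$
\psi_j=\frac1{\sqrt g}\sum_{r=1}^{g/2}e^{4\pi ijr/g}\big(|a_rb_r\rangle+|b_ra_r\rangle\big),\qquad j=1,\dots,g/2 .
$$

States from different matchings are orthogonal.

Put $N=\lfloor D/\delta_*\rfloor$. Give the eigenphase $-\delta_*$ to the $s$-waves of $N$ states from the first $g-2$ matchings. Give the eigenphase $-(D-N\delta_*)$ to the $s$-wave of one state from the last matching. Set all other eigenphases to zero. This $S$-matrix has the following properties:

*i)* It is unitary and repulsive, and its phase sum is $D$. Within each matching, $A$ is a multiple of an orthogonal projector, so detailed balance holds.

*ii)* It scatters isotropically, with $\|A\|^2\ge4\kappa N\delta_*$.

*iii)* In each $\psi_j$ a given particle carries each label with probability $1/g$. The symmetric collision operator therefore preserves label-independent functions. Since $X$ is such a function, the supremum in (1) can be restricted to them.

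From (5) we conclude that this interaction has

$$
\eta_*[D]\le\eta\le\eta_*\big[\delta_*\lfloor D/\delta_*\rfloor\big]. \tag{14}
$$

Thus (13) is an equality whenever $D$ takes values in integer multiples of $\delta_*$. More generally, if $D\ge D_{\min}>\delta_*$, the example exceeds the bound by at most a factor $(1-\delta_*/D_{\min})^{-1}$.

The EoS gives no upper bound on $\eta$. Spread $D$ evenly over enough partial waves that all eigenphases lie in $[-\epsilon,0]$. Then (10) holds with $\epsilon$ in place of $\kappa$, so $\eta\ge(\kappa/\epsilon)\,\eta_*[D]$, which is arbitrarily large.

## 4 Results

### Explicit form of the bound

We evaluate (11) for $\phi_{ij}=p_{\langle i}p_{j\rangle}$. Partial integration gives

$$
(\phi,X)=10\,T^2(\varepsilon_0+P_0),
$$

where $\varepsilon_0$ is the ideal energy density.

Let $B$ be the map that stretches vectors along $\mathbf Q$ by $\gamma=E/M$. Then $\mathbf p_{1,2}=\mathbf Q/2\pm kB\mathbf n$. Up to a term independent of $\mathbf n$,

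$$
\Phi_{ij}=2k^2(B\mathbf n)_{\langle i}(B\mathbf n)_{j\rangle}.
$$

Each of the five orthonormal components of $n_{\langle i}n_{j\rangle}$ has variance $2/15$. The components of helicity $\pm2$, $\pm1$ and $0$ about $\mathbf Q$ are multiplied by $1$, $\gamma$ and $(2\gamma^2+1)/3$, respectively. Hence

$$
{\rm Var}\,\Phi=\frac{8k^4}{15}\Big[2+2\gamma^2+\frac{(2\gamma^2+1)^2}{9}\Big]
=\frac{8k^4}{3}\Big[1+\frac23(\gamma^2-1)+\frac4{45}(\gamma^2-1)^2\Big].
$$

The integral over $\mathbf Q$ follows from

$$
\int_1^\infty d\gamma\,(\gamma^2-1)^{\nu-1/2}e^{-x\gamma}=(2\nu-1)!!\,\frac{K_\nu(x)}{x^\nu},\qquad x=\frac MT .
$$

Equations (1) and (11) then give, for any mass,

$$
\eta\ge\frac{15\pi^3}{4\kappa}\,
\frac{T^2(\varepsilon_0+P_0)^2}{\int dM\,M^2k^4\,\mathcal K(M/T)\,D(M)},
\qquad \mathcal K(x)=K_1+\frac{2K_2}{x}+\frac{4K_3}{3x^2}. \tag{15}
$$

The weight $\mathcal K$ is the one familiar from the first Chapman-Enskog approximation [7].

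As a check, take the nonrelativistic limit with constant $D$. Then (15) reads $\eta\ge15\rho^2T/(16\kappa|\Delta P|)$. The unitary Fermi gas has one channel with $\delta=\pi/2$, and $\rho^2T/\Delta P=(mT/\pi)^{3/2}$. Replacing $\kappa$ by the actual value $\sin^2\delta/\delta=2/\pi$ reproduces the known variational result $15(mT)^{3/2}/(32\sqrt\pi)$ [20]. Our bound is $88\%$ of this value.

From now on we set $m=0$ and take the interaction to be repulsive. Then $P_0=gT^4/\pi^2$ and $s_0=4P_0/T$. The relative pressure deficit is

$$
u(T)=-\frac{\Delta P}{P_0}=\frac1{2\pi g}\int_0^\infty dx\,x^2K_1(x)\,D(xT). \tag{16}
$$

Let $\theta=T\,\partial/\partial T$, taken at fixed $S$-matrix. On integrals of the form $\int dx\,f(x)D(xT)$ it acts as $f\mapsto-(xf)'$. The Bessel recursions give

$$
(\theta+j+\nu+1):\quad x^jK_\nu\mapsto x^{j+1}K_{\nu+1}.
$$

Applying $\theta+4$, $\theta+6$, $\theta+8$ and $\theta+10$ in turn to $x^2K_1$ produces $x^3K_2$, $x^4K_3$, $x^5K_4$ and $x^6K_5$. The same recursions show that

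$$
G(x)\equiv x^6\mathcal K(x)=x^6K_5-10x^5K_4+\tfrac{40}3x^4K_3 .
$$

It follows that

$$
\frac1{2\pi g}\int dx\,G(x)D(xT)=\mathcal P(\theta)\,u,\qquad
\mathcal P(\theta)=(\theta+4)(\theta+6)\Big(\theta^2+8\theta+\frac{40}3\Big). \tag{17}
$$

The phase shifts now drop out of (15), and we obtain

$$
\boxed{\;\frac{\eta}{s_0}\ge\frac{120}{\kappa\,\mathcal P(\theta)\,u(T)}\;} \tag{18}
$$

The number of species does not appear. For $u\propto T^a$ the bound is $\eta/s_0\ge c_a/u$, with the constants of Table 1.

**Table 1.** The constants $c_a=120/[\kappa\mathcal P(a)]$, rounded down.

| $a$ | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| $\mathcal P(a)$ | 320 | 2345/3 | 1600 | 2919 |
| $c_a$ | 0.517 | 0.211 | 0.103 | 0.056 |

For a scale-invariant interaction, $D=\pi gu$ is constant and $s=s_0(1-u)$. For $0<u<1$ we find

$$
\frac\eta s\ge\frac{3}{8\kappa\,u(1-u)}\ge\frac3{2\kappa}=2.07\ldots \tag{19}
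$$

This is $26$ times the KSS value, and both constants are optimal. To see this, recall that an isotropic cross section $\sigma=\sigma_0/M^2$ has the exact viscosity $48T^3/\sigma_0$ [10,11]. With (12) this gives $\eta_*=3s_0/(8\kappa u)$. By (14) the value is attained at $u=N\delta_*/(\pi g)$, and such values approach $1/2$ for large $g$.

### A bound in terms of the entropy

Lattice data do not determine high derivatives well, so a bound without them is useful. For a temperature-independent $S$-matrix, $s=\partial(P_0+\Delta P)/\partial T$. The relative entropy deficit is then

$$
v(T)=1-\frac{s}{s_0}=\frac{(\theta+4)u}{4}=\frac1{8\pi g}\int dx\,x^3K_2(x)\,D(xT)\ \ge0 . \tag{20}
$$

We claim that

$$
G(x)\le8x^3K_2(x/2)\qquad\text{for all }x>0. \tag{21}
$$

To prove this we write

$$
\frac{G}{x^3}=\Big(x^3+\frac43x\Big)K_1+\Big(2x^2+\frac{16}3\Big)K_2 .
$$

For $x\le2$ the two polynomials add up to at most $24$. Moreover $K_1(x)\le K_2(x)\le\frac14K_2(x/2)$, because $x^2K_2$ decreases. This gives (21) with $6$ in place of $8$.

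For $x\ge2$ we use $K_\nu=\sqrt{\pi/(2x)}\,e^{-x}h_\nu$, where

$$
h_\nu(x)=\frac1{\Gamma(\nu+\frac12)}\int_0^\infty dt\,e^{-t}t^{\nu-1/2}\Big(1+\frac t{2x}\Big)^{\nu-1/2}.
$$

Taylor's theorem applied to the last factor gives

$$
h_1\le1+\frac3{8x},\qquad 1+\frac{15}{8x}\le h_2\le1+\frac{15}{8x}+\frac{105}{128x^2}.
$$

Therefore

$$
\frac{G(x)}{x^3K_2(x/2)}\le\frac{e^{-x/2}}{\sqrt2}\,\frac{q(x)}{x+15/4},
$$

where

$$
q(x)=x^4+\frac{19}8x^3+\frac{61}{12}x^2+\frac{1435}{192}x+10+\frac{35}{8x}.
$$

For $x\ge2$,

$$
\Big(x+\frac{15}4\Big)(x^3+8)-q(x)\ge1.375x^3-5.1x^2+0.5x+17.8>0,
$$

since the first two terms on the right have a minimum above $-10.4$.

It remains to bound $(x^3+8)e^{-x/2}$. Its derivative has the sign of $6x^2-x^3-8$, which is positive on $[2,5.7]$. The maximum thus lies at some $x_0>5.7$ with $x_0^3+8=6x_0^2$. Its value is

$$
6x_0^2e^{-x_0/2}<6(5.7)^2e^{-2.85}<11.28<8\sqrt2 .
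$$

This proves (21).

Inserting (21) into (17) and substituting $x\to2x$ gives $\mathcal P(\theta)u(T)\le512\,v(2T)$. Since $s\le s_0$, we obtain for $s(T)>0$

$$
\boxed{\;\frac{\eta(T)}{s(T)}\ge\frac{\eta(T)}{s_0(T)}\ge\frac{15}{64\kappa}\,\frac1{1-s(2T)/s_0(2T)}\;},
\qquad\frac{15}{64\kappa}=0.3234\ldots \tag{22}
$$

The scale-invariant example shows that this constant is within a factor $8/5$ of the best possible one. In particular, positivity of the entropy alone implies $\eta/s>0.32$. This is four times the KSS value, for any number of species.

### Medium-dependent interactions

If $S$ depends on the temperature, (13) and (18) remain valid at each $T$, with $\theta$ taken at frozen interaction. Equation (22) then no longer refers to the measured entropy. We therefore give two bounds that need only the pressure at the same temperature.

The first uses no further assumption. For $\phi_{ij}=p_{\langle i}p_{j\rangle}/p^2$ we have $(\phi,X)=2\rho T$ and ${\rm Var}\,\Phi\le\max|\Phi|^2\le8/3$. Equations (1), (7) and (11) give

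$$
\frac\eta{s_0}\ge\frac3{160\kappa\,u(T)}>\frac{0.025}{u(T)}. \tag{23}
$$

We do not claim that this constant is optimal.

The second applies when the virial coefficient at frozen interaction has the form adopted in Refs. [4,5],

$$
u\propto T^3\int d^3r\,(1-e^{-w}),\qquad w=\frac{W(r)}T\ge0 .
$$

Using $\theta w=-w$, we find

$$
\frac{\mathcal P(\theta)\big[T^3(1-e^{-w})\big]}{T^3}
=2919\,(1-e^{-w})-e^{-w}\Big(1319w+\frac{751}3w^2+24w^3+w^4\Big).
$$

Hence $\mathcal P(\theta)u\le2919\,u$ for every non-negative potential. If the exponential is linearized, as in Ref. [5], then $u\propto T^2$. Any repulsive $S$-matrix with such a virial coefficient therefore obeys

$$
\frac\eta{s_0}\ge\frac{c_3}{u(T)}\quad\text{(full form)},\qquad
\frac\eta{s_0}\ge\frac{c_2}{u(T)}\quad\text{(linearized form)}. \tag{24}
$$

### Application to the QGP

For a gas of quarks we can also include Pauli blocking in the collision term, with unchanged cross sections. Since $f_1f_2(1-f_3)(1-f_4)\le e^{-E/T}$, Eq. (11) remains true. The overlap $(\phi,X)$ of the quadratic trial function acquires the factor $\frac{15}{16}\zeta(5)$. The lower bounds on $\eta$ in (18), (22) and (24) thus hold with an extra factor $0.945$, which we include for quarks below.

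As in Ref. [4], we take ideal gluons with $s_{\rm g}=7.02\,T^3$, and $g=36$ interacting quark states with entropy density $s_{\rm q}=s-s_{\rm g}$. Then $P_0=3.65\,T^4$ and $s_0=14.59\,T^3$. The SB values of the whole plasma are $5.21\,T^4$ and $20.84\,T^3$. The lattice values quoted below are rounded from Ref. [1]. We find the following.

*i)* Above $300$ MeV the lattice entropy density exceeds about $14\,T^3$, so $v(2T)\le0.47$ for $T\gtrsim150$ MeV. By (22), any temperature-independent repulsive quark interaction that reproduces this entropy has $\eta/s_{\rm q}\gtrsim0.65$. If all $52$ quark and gluon states interact as a Boltzmann gas, the same input gives $\eta/s\gtrsim0.96$.

*ii)* For the medium-dependent interaction of Refs. [4,5], positivity of the total pressure gives $u\le1.43$. The linearized form of (24) then yields $\eta\ge0.99\,T^3$. A ratio $\eta/s_{\rm q}=0.097$ would require $s>17\,T^3$ at $T_{\rm c}$, which is more than $80\%$ of the SB value.

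*iii)* Without the linearization, (24) gives $\eta\ge0.54\,T^3$, and the requirement becomes $s>12.5\,T^3$. The continuum lattice values are about $5\,T^3$ at $155$ MeV and about $10\,T^3$ at $196$ MeV, the value of $T_{\rm c}$ used in Ref. [5]. Both are too small.

The estimate $0.097$ and the virial EoS behind it therefore cannot come from a common repulsive two-body $S$-matrix.

Finally, the sign of the interaction entered only in identifying $D$ with the EoS. If attractive and repulsive channels are both present, (13) and (15) still hold. So do (18) and (23), with $u$ replaced by the sum of the magnitudes of the two contributions. The net virial coefficient alone then gives no bound. Indeed, in the construction of Section 3 one may assign $+\delta_*$ to half of the first $g-2$ matchings and $-\delta_*$ to the other half. This gives $\Delta P=0$, while $\eta/s_0$ falls as $1/g$.

## 5 Conclusions

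We have determined what a repulsive second virial coefficient implies for the shear viscosity. It fixes a minimum, namely the viscosity of the isotropic cross section (12). Explicit $S$-matrices attain this minimum, up to the rounding in (14), and there is no maximum. For massless partons the result gives the bound (18) in terms of the pressure and the bound (22) in terms of the entropy. It also gives the optimal value $\eta/s\ge2.07$ for scale-invariant interactions.

These statements concern the second-order virial model with binary collisions. At QGP densities the higher orders are not controlled, so they are not bounds on QCD itself. Optimality is meant among unitary, Lorentz-invariant two-body $S$-matrices, and locality or crossing symmetry may raise the minimum.

A parton model that fits the lattice EoS with $\eta/s$ near $0.1$ needs more than a fixed two-body repulsion. It must rely on medium dependence, on large cancellations between attractive and repulsive channels, or on processes beyond binary on-shell collisions. Equation (15) provides a direct test for models that compute the EoS and the cross sections from the same on-shell amplitudes.
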